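\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{definition}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}

\title[Convergence rate for the zero relaxation limit]{Optimal convergence rate for the zero relaxation limit of weak entropy solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study hyperbolic relaxation systems on the line whose equilibrium equation is a convex scalar conservation law. For every weak solution that stays in a fixed compact set and satisfies one entropy inequality, we prove that the distance to the Kru\v{z}kov solution is $O(\eps\log(1+t/\eps))$ in $W^{-1,\infty}$ for all times, and $O((\eps|\log\eps|)^{1/p})$ in $L^p_{\mathrm{loc}}((0,\infty)\times\R)$ for $2\leqslant p<\infty$. Both rates are optimal, logarithms included. The data are large and merely bounded, and the system is not required to have a comparison principle or a $BV$ estimate. The same rates hold for all bounded entropy solutions of the inclined Saint-Venant equations, dry beds included, when the Froude number is less than $2$. The main ingredient is a relative entropy weighted by the exponential of a primitive of the error, which replaces the missing maximum principle.
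\end{abstract}

\medskip
{\small{\bf AMS Classification:} 35L65; 35L60; 35B25; 35Q35.

\medskip
{\bf Key words:} Hyperbolic relaxation; Kinematic waves; Relative entropy; Hopf--Lax formula; Convergence rate.}

\tableofcontents

\section{Introduction}

\subsection{Motivation}
A scalar conservation law
\begin{equation}\label{Scl}\tag{Scl}
\partial_t\bar u+\partial_x f(\bar u)=0
\end{equation}
is often a reduced model, obtained by assuming that faster variables have settled to a local equilibrium. In a river, for instance, $f$ is the discharge at which friction balances gravity. This reduction goes back to Lighthill and Whitham \cite{LW,Wh}. Its most interesting prediction is the formation of shocks, and this is also where it is hardest to justify. Expansions in the relaxation time need a smooth limit. The underlying system is usually quasilinear, has shocks of its own, and does not preserve order. The purpose of this paper is to determine the size of the error for weak solutions, after shocks have formed.

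\subsection{The equations under study}
We consider systems with one conserved quantity,
\begin{equation}\label{Rel}\tag{Rel}
\partial_tU^\eps+\partial_xF(U^\eps)=\frac1\eps R(U^\eps),\qquad U=(u,z)\in\R\times\R^{n-1},\qquad R=(0,r).
\end{equation}
The first component of $F$ is denoted by $g$. The source vanishes on a curve $U=M(u)$, and the formal limit as $\eps\to0$ is \eqref{Scl} with $f=g\circ M$. The stability theory of such systems is due to Liu \cite{Liu}. Chen, Levermore and Liu \cite{CLL} identified the natural structural hypothesis, a convex entropy dissipated by the source, and studied the limit for $2\times2$ systems by compensated compactness. When $f$ is convex, one entropy inequality identifies a strong limit as the Kru\v{z}kov solution \cite{Pa,DOW}. These arguments do not give a rate.

The prototype of \eqref{Rel} is the Saint-Venant system on a slope with Ch\'ezy friction,
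\begin{equation}\label{SV}\tag{SV}
\partial_th+\partial_x(hv)=0,\qquad \partial_t(hv)+\partial_x\Big(hv^2+\frac{h^2}{2\Fr^2}\Big)=\frac{h-|v|v}{\eps},
\end{equation}
where $h\geqslant0$ is the depth, $v$ the velocity and $\Fr>0$ the Froude number. The equilibrium is $v=\sqrt h$, and \eqref{Scl} is the kinematic wave equation, with $f(h)=h^{3/2}$. Uniform flows are stable for $\Fr<2$. In that range, solutions of Riemann problems and hydraulic shocks have been studied in \cite{FL,YZ}.

\subsection{Related results}
The known error estimates fall into two groups. The first concerns general systems with a smooth limit, and relies on expansions \cite{Y1} or on relative entropy \cite{Tz}. It stops at the first shock of $\bar u$.

The second allows shocks, but concerns special systems that inherit the contraction and $BV$ properties of scalar equations, such as chromatography models and the Jin--Xin system. Algebraic rates in $L^1$ were proved by Tveito and Winther \cite{TW} and by Katsoulakis and Tzavaras \cite{KTz}. Kurganov and Tadmor \cite{KT} obtained first order in $W^{-1,1}$ through one-sided Lipschitz stability. Teng \cite{Te} and Tadmor and Tang \cite{TT} obtained first order estimates for piecewise smooth limits.

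Outside these groups, the results that we know are qualitative. They include the work of Lattanzio and Marcati \cite{LM} on the Whitham traffic model and the recent theorem of Guerra and Meroni \cite{GM} on the Aw--Rascle--Zhang model; we refer to \cite{Na,GM} for further references. To our knowledge, no rate past shock formation was available for weak solutions of a general system \eqref{Rel}, or of \eqref{SV}. We obtain the optimal one when $f$ is convex. In terms of primitives it coincides with the optimal rate $\eps|\log\eps|$ of the vanishing viscosity method for uniformly convex Hamilton--Jacobi equations \cite{CD}, although \eqref{Rel} has neither a comparison principle nor a smoothing effect.

\subsection{Outline}
Section \ref{sec:main} contains the assumptions and the main results. In Section \ref{sec:uniform} we establish the pointwise inequalities on which everything rests, first for \eqref{Rel} and then for \eqref{SV}. The error estimates are proved in Section \ref{sec:conv}, and their optimality in Section \ref{sec:opt}. Appendix \ref{app} recalls what we need about \eqref{Scl}.

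\section{Preliminaries and Main results}\label{sec:main}

Let $\K\subset\R^n$ be a compact set whose projection on the $u$-axis is a nondegenerate interval $I$. We assume that $F$, $R$ and an entropy pair $(\eta,q)$, with $\nabla q=\nabla\eta\,\nabla F$, are of class $C^2$ near $\K$, and we set
\[
D=-\nabla\eta\cdot R .
\]
Our hypotheses are the following.
\begin{itemize}
\item[(H1)] There is a $C^2$ curve $M:I\to\K$, whose first component is the identity, such that
\[
R(M(u))=0,\qquad \nabla_z\eta(M(u))=0,\qquad \det\nabla_zr(M(u))\neq0 .
\]
For each $U=(u,z)\in\K$, the segment from $U$ to $M(u)$ lies in $\K$.
\item[(H2)] For some $c_0>0$ and all $U\in\K$, we have $\eta(U)\geqslant\eta(M(u))$ and $D(U)\geqslant c_0|U-M(u)|^2$.
\item[(H3)] The functions $f=g\circ M$ and $\sigma=\eta\circ M$ satisfy $f''>0$ and $\sigma''>0$ on $I$.
\end{itemize}
These are nondegenerate versions of the conditions in \cite{CLL}; see also \cite{Y2}. If $\nabla^2\eta$ is positive definite, then $\eta(U)\geqslant\eta(M(u))$ and $\sigma''>0$ follow from (H1). The case $f''<0$ reduces to (H3) by changing $u$ into $-u$.

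\begin{definition}\label{def:sol}
An entropy solution of \eqref{Rel} is a measurable map $U^\eps:(0,\infty)\times\R\to\K$ that satisfies \eqref{Rel} and
\begin{equation}\label{ent}
\partial_t\eta(U^\eps)+\partial_xq(U^\eps)\leqslant-\frac1\eps D(U^\eps)
\end{equation}
in the sense of distributions on $(0,\infty)\times\R$.
\end{definition}

The first equation of \eqref{Rel} provides a Lipschitz function $\Phi^\eps$ on $[0,\infty)\times\R$ with
\[
\partial_x\Phi^\eps=u^\eps,\qquad \partial_t\Phi^\eps=-g(U^\eps).
\]
The initial datum of $u^\eps$ is $u_0^\eps=\partial_x\Phi^\eps(0,\cdot)$. Nothing is assumed about the initial values of $z^\eps$. Let $\bar u$ be the Kru\v{z}kov solution of \eqref{Scl} with a measurable datum $\bar u_0:\R\to I$, and define $\bar\Phi$ by $\partial_x\bar\Phi=\bar u$ and $\partial_t\bar\Phi=-f(\bar u)$. We measure the initial error by
\[
\delta_0=\|\Phi^\eps(0,\cdot)-\bar\Phi(0,\cdot)\|_{L^\infty(\R)} .
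\]
If $u^\eps_0=\bar u_0$, we choose the additive constants so that $\delta_0=0$.

\begin{thm}\label{thm:main}
Assume {\rm(H1)--(H3)}. There is a constant $C$, depending only on $F,R,\eta,q$ and $\K$, such that every entropy solution of \eqref{Rel} satisfies
\begin{equation}\label{est:weak}
\|\Phi^\eps(T,\cdot)-\bar\Phi(T,\cdot)\|_{L^\infty(\R)}\leqslant\delta_0+C\eps\log\Big(1+\frac T\eps\Big)
\end{equation}
and
\begin{equation}\label{est:strong}
\frac1T\int_T^{2T}\!\!\int_{x_0-T}^{x_0+T}|U^\eps-M(\bar u)|^2\ud x\ud t\leqslant C\delta_0+C\eps\log\Big(1+\frac T\eps\Big)
\end{equation}
for all $\eps>0$, $T>0$ and $x_0\in\R$.
\end{thm}

Suppose that $\delta_0=0$ and $\eps\leqslant1/2$. Since the solutions are bounded, \eqref{est:strong} gives
\begin{equation}\label{est:Lp}
\|U^\eps-M(\bar u)\|_{L^p(B)}\leqslant C_B\,(\eps|\log\eps|)^{1/p},\qquad 2\leqslant p<\infty,
\end{equation}
for every compact $B\subset(0,\infty)\times\R$. If $B$ reaches $t=0$, summing \eqref{est:strong} over dyadic layers down to $t=\eps$ gives the bound $C_B\sqrt\eps\,|\log\eps|$ in $L^2(B)$. For fixed $\eps$, the theorem also describes large solutions for large times: the mass lying to the left of any point is predicted by \eqref{Scl} up to $O(\log t)$.

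\begin{rem}
Consider the Aw--Rascle--Zhang model in Lagrangian coordinates,
\[
\partial_tu-\partial_x(z-p(u))=0,\qquad \eps\,\partial_tz=v_*(u)+p(u)-z,
\]
with $p,v_*\in C^2$, $p'<-v_*'<0$ and $v_*''<0$. Put $u_*=(v_*+p)^{-1}$. One of the entropy pairs of \cite{GM} is
\[
\eta=\int^{u_*(z)}v_*(s)\ud s+\int_{u_*(z)}^u(z-p(s))\ud s,\qquad q=-\tfrac12(z-p(u))^2 .
\]
Here $\partial_z\eta=u-u_*(z)$, $\sigma'=v_*$ and $f=-v_*$. Hence (H1)--(H3) hold on the rectangle $I\times(v_*+p)(I)$, although $\eta$ need not be convex.
\end{rem}

In Theorem \ref{thm:main}, the bound $U^\eps\in\K$ is a hypothesis. For \eqref{SV} we shall prove it, but we must then allow dry states, at which (H1)--(H3) fail. Let $\alpha=2/\Fr$, and let $\mu$ be the probability measure $\frac2\pi\sqrt{1-s^2}\ud s$ on $[-1,1]$. The weak entropy pairs of Lions, Perthame and Tadmor \cite{LPT}, and their dissipations, are
\begin{gather*}
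\eta_\psi=h\int\psi(v+\alpha\sqrt h\,s)\ud\mu(s),\qquad
q_\psi=h\int\big(v+\tfrac\alpha2\sqrt h\,s\big)\psi(v+\alpha\sqrt h\,s)\ud\mu(s),\\
D_\psi=(|v|v-h)\int\psi'(v+\alpha\sqrt h\,s)\ud\mu(s).
\end{gather*}
A bounded pair $(h,v)$, with $h\geqslant0$ and with $v=0$ where $h=0$, is called an entropy solution of \eqref{SV} if the equations and the inequalities
\begin{equation}\label{entSV}
\partial_t\eta_\psi+\partial_xq_\psi\leqslant-\frac1\eps D_\psi,\qquad \psi\in C^2(\R)\text{ convex},
\end{equation}
hold in weak form on $[0,\infty)\times\R$, initial data $(h_0,v_0)$ included.

\begin{thm}\label{thm:SV}
Let $0<\Fr<2$ and $h_0,v_0\in L^\infty(\R)$, with $h_0\geqslant0$. Let $(h,v)$ be any entropy solution of \eqref{SV} with these data, and let $\bar u$ be the Kru\v{z}kov solution of $\partial_t\bar u+\partial_x\bar u^{3/2}=0$ with datum $h_0$. Then \eqref{est:weak} and \eqref{est:strong} hold with $U^\eps=(h,hv)$, $M(h)=(h,h^{3/2})$ and $\delta_0=0$. The constant depends only on $\Fr$ and on bounds for $h_0$ and $|v_0|$.
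\end{thm}

Both theorems are a priori estimates, valid for every solution; we do not discuss existence. We make no claim about nonconvex $f$, or about the critical value $\Fr=2$.

\begin{rem}
For $\Fr>2$, estimate \eqref{est:weak} is false. Indeed, \eqref{SV} then has periodic travelling entropy solutions of arbitrarily small amplitude, the roll waves of Dressler \cite{Dr}. They satisfy $v=c-m_0/h$, where $c$ is the wave speed, and they oscillate about a depth $h_s$ at which $v=\sqrt{h_s}$ and $m_0=h_s^{3/2}/\Fr$. Averaging the momentum equation over a period gives $\langle h\rangle=\langle v^2\rangle$. The function $h\mapsto(c-m_0/h)^2$ is strictly concave near $h_s$, so Jensen's inequality gives $\langle hv\rangle=c\langle h\rangle-m_0>\langle h\rangle^{3/2}$. Thus $\bar\Phi-\Phi^\eps$ grows linearly in time.
\end{rem}

Our last result shows that \eqref{est:weak}, \eqref{est:strong} and \eqref{est:Lp} cannot be improved, even for well-prepared $BV$ data.

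\begin{thm}\label{thm:opt}
There are a $2\times2$ system satisfying {\rm(H1)--(H3)} and a piecewise constant datum $M(\bar u_0)$, independent of $\eps$, whose entropy solutions satisfy
\[
\Phi^\eps(t,0)-\bar\Phi(t,0)\geqslant\tfrac12\,\eps|\log\eps|,\qquad \int_0^6|u^\eps-\bar u|^p(t,x)\ud x\geqslant c_p\,\eps|\log\eps|
\]
for all small $\eps$, all $t\in[8,16]$ and all $p\in[1,\infty)$, with $c_p>0$.
\end{thm}

\subsection*{Method and idea of the proof}
We first estimate a primitive of the error, and then upgrade the estimate by means of Ole\u{\i}nik's inequality. This two-step scheme is that of Tadmor and Nessyahu--Tadmor \cite{Ta,NT}, and is also used in \cite{KT,GH}. In those works the approximate solutions themselves satisfy a one-sided Lipschitz bound. No such bound is available here, and we use Ole\u{\i}nik's inequality only for $\bar u$.

The primitive is compared with the Hopf--Lax formula. The upper bound comes from the convexity of $f$, by averaging over a parabolic tube around a characteristic. The lower bound is the one that excludes nonentropic shocks. To prove it, we take a Lipschitz solution $k$ of \eqref{Scl}, a primitive $w$ of $u^\eps-k$, and the relative entropy $H$ of $U^\eps$ with respect to $M(k)$. We then follow the quantity
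\[
\int \e^{-\lambda w/\eps}\,H\ud x .
\]
Differentiating the weight produces a determinant $Q$, which is nonnegative at equilibrium. The key point is that, away from equilibrium, $Q\geqslant-CD$. The weight may therefore vary on the scale $\eps$, and a polynomial bound on the integral gives $w\geqslant-C\eps|\log\eps|$.

The sign of $Q$ at equilibrium is Tartar's inequality \cite{Tar}. De Lellis, Otto and Westdickenberg \cite{DOW} used it to show that the primitive of an exact solution is a viscosity supersolution, and Golse and Perthame \cite{GP} used it to prove regularity. The exponential weight is modelled on the Hopf--Cole transform.

\subsubsection*{Notation}
We write $A\lesssim B$ if $A\leqslant CB$ with $C$ depending only on the system and on $\K$, and $A\approx B$ if also $B\lesssim A$. We set $\zeta_\pm=\max(\pm\zeta,0)$ and $\tau=q\circ M$. For $\theta\in C^1(I)$ we put
\[
\theta(u|k)=\theta(u)-\theta(k)-\theta'(k)(u-k).
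\]
Finally, $J=f'(I)$, and $V:J\to I$ is the inverse of $f'$. We shall multiply distributional inequalities between bounded functions by nonnegative Lipschitz functions, and test them with Lipschitz weights that decay exponentially. Both operations are justified by mollification.

\section{Uniform estimates}\label{sec:uniform}

The proof uses only four properties of the system. To state them, we introduce
\[
\rho=g(U)-f(u),\qquad \tilde\eta=\eta(U)-\sigma(u),\qquad \tilde q=q(U)-\tau(u)-\sigma'(u)\rho .
\]
The inequalities below are required for all $U=(u,z)\in\K$ and $k\in I$.
\begin{itemize}
\item[(P1)] The functions $f,\sigma,\tau$ belong to $C^1(I)$, $\tau'=\sigma'f'$, and $f'$ is strictly increasing. The functions $V$ and $\Sigma=\sigma'\circ V$ belong to $C^1(J)$, and $\Sigma'>0$. Moreover,
\[
f(k|u)^2\lesssim\int_k^u\!\!\int_k^u\big(f'(s)-f'(s')\big)^2\ud s\ud s' .
\]
\item[(P2)] We have
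\begin{align*}
|U-M(u)|^2+|F(U)-F(M(u))|^2&\lesssim D(U),\\
|M(u)-M(k)|^2+|F(M(u))-F(M(k))|^2&\lesssim f(u|k).
\end{align*}
\item[(P3)] We have $0\leqslant\tilde\eta\lesssim D(U)$ and $|\tilde q|\lesssim D(U)$.
\item[(P4)] There is $a:I\to\R^n$, with $a\circ V$ Lipschitz, such that
\[
|\rho-a(k)\cdot R(U)|\lesssim\sqrt{f(u|k)D(U)}+D(U).
\]
\end{itemize}
These properties make sense whenever $\K$ is bounded and $F,R,\eta,q,D$ are bounded Borel functions on $\K$.

\subsection{Estimates for general systems}

\begin{lem}\label{lem:gen}
Hypotheses {\rm(H1)--(H3)} imply {\rm(P1)--(P4)}.
\end{lem}

\begin{proof}
By (H1), $\nabla\eta(M(u))=(\sigma'(u),0)$. Hence $\nabla q(M(u))=\sigma'(u)\nabla g(M(u))$, and in particular $\tau'=\sigma'f'$. By (H3), $\Sigma'=(\sigma''/f'')\circ V$ is continuous and positive, $f(u|k)\approx(u-k)^2$, and the double integral in (P1) is comparable to $(u-k)^4$. This proves (P1).

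Let $d=|U-M(u)|$, so that $d^2\lesssim D$ by (H2). Property (P2) follows from the mean value theorem. Taylor's formula on the segment from $M(u)$ to $U$ gives $|\tilde\eta|+|\tilde q|\lesssim d^2$, since the linear terms vanish. Together with (H2), this gives (P3).

Finally, set $a(u)=\big(0,\nabla_zg\,(\nabla_zr)^{-1}\big)$, evaluated at $M(u)$. This is a $C^1$ function of $u$. Taylor's formula gives $|\rho-a(u)\cdot R|\lesssim d^2$ and $|R|\lesssim d$. Therefore $|\rho-a(k)\cdot R|\lesssim d^2+|u-k|\,d$, which proves (P4).
\end{proof}

\subsection{Estimates for the Saint-Venant system}
Here $\Fr<2$, that is, $\alpha>1$. We begin with the uniform bound. Define
\[
\Theta(h,v)=\max\Big\{\frac{\alpha\sqrt h+v}{\alpha+1},\ \frac{\alpha\sqrt h-v}{\alpha-1}\Big\}.
\]
Then $\sqrt h\leqslant\Theta$ and $|v|\leqslant(\alpha+1)\Theta$.

\begin{lem}\label{lem:inv}
Every entropy solution of \eqref{SV} satisfies $\|\Theta(h,v)\|_{L^\infty}\leqslant\|\Theta(h_0,v_0)\|_{L^\infty}$.
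\end{lem}

\begin{proof}
For $p\geqslant3$, take $\psi(\zeta)=\zeta_+^p+\kappa_p\zeta_-^p$, where
\[
\kappa_p=\frac{\int(1+\alpha s)_+^{p-1}\ud\mu}{\int(1+\alpha s)_-^{p-1}\ud\mu}.
\]
The denominator is positive because $\alpha>1$, and $\kappa_p^{1/p}\to(\alpha+1)/(\alpha-1)$ as $p\to\infty$. The integral $\int\psi'(v+\alpha\sqrt hs)\ud\mu$ is nondecreasing in $v$ and vanishes at $v=\sqrt h$. Hence $D_\psi\geqslant0$.

Since $\psi\geqslant0$, we have $|q_\psi|\leqslant c\,\eta_\psi$ with $c=\|v\|_{L^\infty}+\alpha\|h\|_{L^\infty}^{1/2}$, independent of $p$. Integrating \eqref{entSV} over trapezoids, we obtain, for all $T,X>0$,
\[
\int_0^T\!\!\int_{-X}^X\eta_\psi(h,v)\ud x\ud t\leqslant T\int_{-X-cT}^{X+cT}\eta_\psi(h_0,v_0)\ud x .
\]
As $p\to\infty$, the $p$-th root of each side tends to $\alpha+1$ times the essential supremum of $\Theta$ on the wet part of the corresponding domain. Since $\Theta(0,0)=0$, the lemma follows.
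\end{proof}

Fix $b>0$ with $\Theta(h_0,v_0)\leqslant b$. Let $\K$ be the set of states $U=(h,hv)$ with $\Theta\leqslant b$, so that $I=[0,b^2]$. We choose
\[
\psi(\zeta)=\zeta_-+\kappa\zeta,\qquad \kappa=\mu\big([-1,-1/\alpha]\big)\in(0,\tfrac12),
\]
and put $(\eta,q,D)=(\eta_\psi,q_\psi,D_\psi)$, with $D=0$ at the dry state. Mollifying $\psi$ and using dominated convergence, we see that \eqref{entSV} holds for this $\psi$, and that $\nabla q=\nabla\eta\,\nabla F$ for $h>0$.

\begin{lem}\label{lem:SV}
With these choices, \eqref{SV} satisfies {\rm(P1)--(P4)}.
\end{lem}

\begin{proof}
Put $d=v-\sqrt h$ and, for $h>0$, $\omega=v/\sqrt h$. Since $\psi$ is positively homogeneous of degree one,
\[
\eta=h^{3/2}A(\omega),\qquad q=h^2B(\omega),\qquad D=h\,A'(\omega)(|\omega|\omega-1),
\]
where $A(\omega)=\int\psi(\omega+\alpha s)\ud\mu$ and $B(\omega)=\int(\omega+\frac\alpha2s)\psi(\omega+\alpha s)\ud\mu$. Direct differentiation gives
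\[
A'(1)=0,\qquad A''(\omega)=\frac2{\pi\alpha}\Big(1-\frac{\omega^2}{\alpha^2}\Big)_+^{1/2},\qquad B'=\tfrac32A+\tfrac12\omega A' .
\]
Thus $A'$ and $B'$ are Lipschitz on $\R$, and $A'$ is bounded and nondecreasing. Moreover $A''(1)>0$, because $\alpha>1$. It follows that
\[
|A'(\omega)|\approx\min(1,|\omega-1|),\qquad \big||\omega|\omega-1\big|\approx|\omega-1|\max(1,|\omega-1|),
\]
and both quantities inside the absolute values have the sign of $\omega-1$. Consequently
\begin{equation}\label{Dd}
D\approx d^2 .
\end{equation}

We have $\sigma=A(1)h^{3/2}$, with $A(1)>0$ because $\psi>0$ away from the origin, and $\tau=B(1)h^2$. The derivative of $\eta$ with respect to $hv$ is $A'(\omega)$, which vanishes at equilibrium. Hence $\tau'=\sigma'f'$, as in Lemma \ref{lem:gen}. Furthermore $V(\xi)=4\xi^2/9$, $\Sigma(\xi)=A(1)\xi$, and
\[
f(h|k)=\tfrac12(\sqrt h-\sqrt k)^2(2\sqrt h+\sqrt k)\approx\frac{(h-k)^2}{\sqrt{\max(h,k)}}\gtrsim(h-k)^2
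\]
for $h\neq k$. Between $h$ and $k$ we have $f''\geqslant\frac34\max(h,k)^{-1/2}$. The double integral in (P1) is therefore at least a multiple of $(h-k)^4/\max(h,k)$, and (P1) follows.

Next, $U-M(h)=(0,hd)$ and $F(U)-F(M(h))=hd\,(1,v+\sqrt h)$, while $M$ and $F\circ M$ are Lipschitz on $I$. This proves (P2). Property (P3) follows from \eqref{Dd} and the identities
\[
\tilde\eta=h^{3/2}\big(A(\omega)-A(1)\big),\qquad \tilde q=h^2\big(B(\omega)-B(1)-B'(1)(\omega-1)\big).
\]
Finally, take $a(k)=(0,-\sqrt k/2)$, so that $a(V(\xi))=(0,-\xi/3)$. Since $\rho=hd$ and $|v|v-h=2\sqrt h\,d+O(d^2)$, we find
\[
|\rho-a(k)\cdot R|\lesssim\sqrt h\,|\sqrt h-\sqrt k|\,|d|+d^2\leqslant|h-k|\,|d|+d^2 .
\]
This proves (P4).
\end{proof}

\subsection{Estimates on the relative entropy}
From now until the end of Section \ref{sec:conv}, we assume only (P1)--(P4). For $U\in\K$ and $k\in I$, define
\begin{align*}
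E&=f(u|k), & H&=\eta(U)-\sigma(k)-\sigma'(k)(u-k),\\
N&=E+\rho, & G&=q(U)-\tau(k)-\sigma'(k)\big(g(U)-f(k)\big),
\end{align*}
and
\[
Q=(u-k)\,G-\big(g(U)-f(k)\big)H .
\]
Note that $N=g(U)-f(k)-f'(k)(u-k)$. All these quantities are bounded.

\begin{lem}\label{lem:Q}
For all $U\in\K$ and $k\in I$,
\begin{equation}\label{HG}
E\lesssim H\lesssim E+D,\qquad |G|+|N|\lesssim E+\sqrt D .
\end{equation}
Moreover, there is $\lambda\in(0,1]$, depending only on the system and on $\K$, such that
\begin{equation}\label{QD}
\lambda Q\geqslant-\tfrac12D .
\end{equation}
\end{lem}

\begin{proof}
Using $\tau'=\sigma'f'$, we write
\[
H=\sigma(u|k)+\tilde\eta,\qquad G=G_0+\big(\sigma'(u)-\sigma'(k)\big)\rho+\tilde q,\qquad
G_0=\int_k^u\big(\sigma'(s)-\sigma'(k)\big)f'(s)\ud s .
\]
Since $\sigma'=\Sigma\circ f'$ and $\Sigma'\approx1$, we have $\sigma(u|k)\approx f(u|k)$ and $|G_0|\lesssim\sigma(u|k)$. Also $|\rho|\lesssim\sqrt D$ by (P2). With (P3), this gives \eqref{HG}.

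The identity $(u-k)(\sigma'(u)-\sigma'(k))=\sigma(u|k)+\sigma(k|u)$ shows that
\[
Q=Q_0+\rho\,\sigma(k|u)+(u-k)\tilde q-\big(g(U)-f(k)\big)\tilde\eta,
\]
where
\begin{align*}
Q_0&=(u-k)G_0-\big(f(u)-f(k)\big)\sigma(u|k)\\
&=\frac12\int_k^u\!\!\int_k^u\big(\sigma'(s)-\sigma'(s')\big)\big(f'(s)-f'(s')\big)\ud s\ud s' .
\end{align*}
By (P1), $Q_0\gtrsim f(k|u)^2\gtrsim\sigma(k|u)^2$. Young's inequality then gives $Q_0+\rho\,\sigma(k|u)\geqslant-C\rho^2$. By (P2) and (P3) we conclude that $Q\geqslant-CD$, which is \eqref{QD}.
\end{proof}

The change of variables $(t,x)\mapsto(t/\eps,x/\eps)$, which divides $\Phi^\eps$, $\bar\Phi$ and $\delta_0$ by $\eps$, leaves \eqref{est:weak} and \eqref{est:strong} invariant. We may therefore take $\eps=1$, and we write $U$ and $\Phi$ for an entropy solution and its potential.

\begin{lem}\label{lem:rel}
Let $\xi:[0,T]\times\R\to J$ be a Lipschitz solution of $\partial_t\xi+\xi\partial_x\xi=0$, and let $k=V(\xi)$. Then
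\begin{equation}\label{relent}
\partial_tH+\partial_xG\leqslant-D-\Sigma'(\xi)\,\partial_x\xi\;N
\end{equation}
in the sense of distributions on $(0,T)\times\R$.
\end{lem}

\begin{proof}
The functions $k$ and $\sigma'(k)=\Sigma(\xi)$ are Lipschitz. Subtract from \eqref{ent} the equation $\partial_tu+\partial_xg(U)=0$ multiplied by $\Sigma(\xi)$. Since $\tau'=\sigma'f'$, the product rule gives
\[
\partial_tH+\partial_xG\leqslant-D-\Sigma'(\xi)\big[\partial_t\xi\,(u-k)+\partial_x\xi\,(g(U)-f(k))\big].
\]
The bracket equals $\partial_x\xi\,N$, because $\partial_t\xi=-f'(k)\partial_x\xi$.
\end{proof}

\section{Weighted estimates and Convergence}\label{sec:conv}

Let $\Phi_0=\Phi(0,\cdot)$. We compare $\Phi$ with the Hopf--Lax evolution of $\Phi_0$,
\begin{equation}\label{HL}
S_t\Phi_0(x)=\inf_{y\in\R}\Big\{\Phi_0(y)+tL\Big(\frac{x-y}t\Big)\Big\},\qquad L(\zeta)=\max_{k\in I}\{\zeta k-f(k)\}.
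\end{equation}
The function $L$ is of class $C^1$ on $\R$, and $L'(\zeta)=V(\Pi\zeta)$, where $\Pi$ is the projection of $\R$ onto $J$.

\subsection{A weighted entropy estimate}

\begin{pro}\label{pro:low}
For all $T>0$ and $x_0\in\R$,
\[
\Phi(T,x_0)\geqslant S_T\Phi_0(x_0)-C\log(2+T).
\]
\end{pro}

\begin{proof}
We proceed in three steps.

\medskip\noindent{\bf Step 1: A focusing wave.}
For $0\leqslant t\leqslant T$, set
\[
\beta(t)=\frac1{T+1-t},\qquad \xi=\Pi\big(\beta\,(x_0-x)\big),\qquad k=V(\xi),
\]
and
\[
\phi(t,x)=S_{T+1}\Phi_0(x_0)-\frac1\beta L\big(\beta\,(x_0-x)\big).
\]
The function $\xi$ is Lipschitz, and almost everywhere
\[
\partial_t\xi+\xi\partial_x\xi=0,\qquad -\beta\leqslant\partial_x\xi\leqslant0,\qquad \partial_x\phi=k,\qquad\partial_t\phi=-f(k).
\]
Hence $w=\Phi-\phi$ satisfies
\begin{equation}\label{w}
\partial_xw=u-k,\qquad \partial_tw=-\big(g(U)-f(k)\big),\qquad \partial_tw+\xi\partial_xw=-N .
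\end{equation}
By \eqref{HL}, $w(0,\cdot)\geqslant0$. Therefore $\Psi=\e^{-\lambda w}$, with $\lambda$ from Lemma \ref{lem:Q}, is Lipschitz on $[0,T]\times\R$ and satisfies $0<\Psi\leqslant\e^{Ct}$.

\medskip\noindent{\bf Step 2: The differential inequality.}
By \eqref{w}, $H\partial_t\Psi+G\partial_x\Psi=-\lambda\Psi Q$. Multiplying \eqref{relent} by $\Psi$ and using \eqref{QD}, we get
\[
\partial_t(\Psi H)+\partial_x(\Psi G)\leqslant\Psi\big(-\tfrac12D+C\beta|N|\big).
\]
Since $\beta'=\beta^2$ and $\partial_x\xi\leqslant0$, we also have
\[
\partial_t(\beta\Psi)+\partial_x(\beta\xi\Psi)=\Psi\big(\beta^2+\lambda\beta N+\beta\,\partial_x\xi\big)\leqslant\Psi\big(\beta^2+\beta|N|\big).
\]
Let $\chi(x)=\e^{-|x-x_0|/(T+1)}$, so that $|\chi'|\leqslant\beta\chi$, and define
\[
\mathcal Y(t)=\int_\R\chi\,\Psi\,(H+\beta)\ud x .
\]
Adding the two inequalities and testing with $\chi$, we obtain in $\mathcal D'(0,T)$
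\[
\mathcal Y'\leqslant\int_\R\chi\Psi\Big(-\tfrac12D+C\beta\big(|N|+|G|\big)+C\beta^2\Big)\ud x .
\]
By \eqref{HG} and Young's inequality,
\[
C\beta\big(|N|+|G|\big)\leqslant C'\beta\big(H+\sqrt D\big)\leqslant\tfrac12D+C''\beta(H+\beta).
\]
Consequently $\mathcal Y'\leqslant C\beta\,\mathcal Y$.

\medskip\noindent{\bf Step 3: Conclusion.}
Since $H+\beta$ is bounded and $\Psi\leqslant\e^{Ct}$, we have $\mathcal Y(t)\lesssim1+T$ for almost every $t<\min(1,T)$. As $\int_0^T\beta\ud t=\log(1+T)$, Gr\"onwall's lemma gives $\mathcal Y(t)\leqslant C(1+T)^C$ for almost every $t\in(0,T)$. We drop $H\geqslant0$ and let $t\to T$, using the continuity of $\Psi$, to find
\[
\int_\R\chi(x)\,\e^{-\lambda w(T,x)}\ud x\leqslant C(1+T)^C .
\]
On $|x-x_0|\leqslant1$ we have $\chi\geqslant\e^{-1}$ and $w(T,x)\leqslant w(T,x_0)+C$. Hence $w(T,x_0)\geqslant-C\log(2+T)$. Finally,
\[
\phi(T,x_0)=S_{T+1}\Phi_0(x_0)-L(0)\geqslant S_T\Phi_0(x_0)-C,
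\]
because $S_t\Phi_0$ is Lipschitz in time.
\end{proof}

\subsection{Convergence in a weak norm}
For the opposite bound we work along a single characteristic. Estimating $\rho$ by $\sqrt D$ would give only the order $\sqrt T$. We use (P4) instead, to write $\rho$ as a divergence up to quadratic terms.

\begin{pro}\label{pro:up}
For all $T>0$ and $x_0\in\R$,
\[
\Phi(T,x_0)\leqslant S_T\Phi_0(x_0)+C\log(2+T).
\]
\end{pro}

\begin{proof}
As recalled in Appendix \ref{app}, there is $\xi\in J$ such that $S_T\Phi_0(x_0)=\Phi_0(y)+TL(\xi)$, with $y=x_0-T\xi$. Let $k=V(\xi)$, now a constant, and set
\[
w(t,x)=\Phi(t,x)-k(x-y)+f(k)t .
\]
Then \eqref{w} holds, and $w(T,x_0)-w(0,y)=\Phi(T,x_0)-S_T\Phi_0(x_0)$. We must bound this difference from above.

\medskip\noindent{\bf Step 1: A corrector.}
By (P4), there is $\Gamma\geqslant1$ such that
\begin{equation}\label{corr}
|\rho-a(k)\cdot R|\leqslant\tfrac12E+(\Gamma-1)D
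\end{equation}
for all $U\in\K$ and $k\in I$. Define
\[
Z=a(k)\cdot\big(U-M(k)\big)+\Gamma H,\qquad W=a(k)\cdot\big(F(U)-F(M(k))\big)+\Gamma G .
\]
By \eqref{Rel} and \eqref{relent}, $\partial_tZ+\partial_xW\leqslant a(k)\cdot R-\Gamma D$. Adding the last identity in \eqref{w} and using \eqref{corr}, we get
\begin{equation}\label{wZ}
\partial_t(w+Z)+\xi\partial_xw+\partial_xW\leqslant-\tfrac12(E+D).
\end{equation}
Moreover, (P2), \eqref{HG} and the boundedness of $E$ and $D$ give
\begin{equation}\label{ZW}
|\partial_xw|+|Z|+|W|\lesssim\sqrt{E+D}.
\end{equation}

\medskip\noindent{\bf Step 2: Averaging over a tube.}
Let $\varphi$ be the square of a smooth function supported in $[-1,1]$, normalized so that $\int\varphi=1$. Then $\varphi+|\varphi'|\lesssim\sqrt\varphi$. Put
\[
\ell(t)=\sqrt{1+\min(t,T-t)},\qquad s=\frac{x-y-\xi t}{\ell(t)},\qquad \chi(t,x)=\frac{\varphi(s)}{\ell(t)} .
\]
We have $|\ell'|\leqslant1/\ell$ and $\partial_t\chi+\partial_x\big((\xi+s\ell')\chi\big)=0$, as well as
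\begin{equation}\label{chi}
|s\ell'|\chi+|\partial_t\chi|+|\partial_x\chi|\lesssim\ell^{-3/2}\sqrt\chi .
\end{equation}
In particular $\int w\,\partial_t\chi\ud x=\int(\xi+s\ell')\chi\,\partial_xw\ud x$. Testing \eqref{wZ} with $\chi$, and then using \eqref{ZW} and \eqref{chi}, we obtain
\begin{align*}
\ddt\int_\R\chi(w+Z)\ud x
&\leqslant\int_\R\Big(s\ell'\chi\,\partial_xw+Z\partial_t\chi+W\partial_x\chi-\tfrac12\chi(E+D)\Big)\ud x\\
&\leqslant\int_{|s|\leqslant1}\Big(C\ell^{-3/2}\sqrt{\chi(E+D)}-\tfrac12\chi(E+D)\Big)\ud x\ \lesssim\ \ell^{-2}.
\end{align*}
In the last step we used Young's inequality, and the fact that the interval of integration has length $2\ell$.

Now $\int_0^T\ell^{-2}\ud t=2\log(1+T/2)$, $Z$ is bounded, $w$ is Lipschitz, and $\ell(0)=\ell(T)=1$. Integrating in time therefore gives $w(T,x_0)-w(0,y)\leqslant C\log(2+T)$.
\end{proof}

\subsection{Proof of the main theorems}
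Theorems \ref{thm:main} and \ref{thm:SV} follow from Lemmas \ref{lem:gen}, \ref{lem:inv} and \ref{lem:SV} and from the next, more general, statement.

\begin{thm}\label{thm:general}
Assume {\rm(P1)--(P4)}. Then every solution of \eqref{Rel} and \eqref{ent} with values in $\K$ satisfies \eqref{est:weak} and \eqref{est:strong}.
\end{thm}

\begin{proof}
Recall that $\eps=1$. If $T\leqslant1$, then $T\lesssim\log(1+T)$, and both estimates follow from the boundedness of $U$ and $\bar u$. Assume that $T\geqslant1$.

\medskip\noindent{\bf Step 1: The weak estimate.}
We have $\bar\Phi(T,\cdot)=S_T\bar\Phi(0,\cdot)$, and $S_T$ is a contraction in $L^\infty$. Hence \eqref{est:weak} follows from Propositions \ref{pro:low} and \ref{pro:up}.

\medskip\noindent{\bf Step 2: The strong estimate.}
We now take $k=\bar u$, $\bar\xi=f'(\bar u)$ and $w=\Phi-\bar\Phi$. Almost everywhere,
\begin{equation}\label{wbar}
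\partial_tw+\bar\xi\,\partial_xw=-E-\rho .
\end{equation}
Let $\Omega=(T/2,3T)\times(x_0-2T,x_0+2T)$. Choose $\chi\in C_c^\infty(\Omega)$ with $0\leqslant\chi\leqslant1$ and $|\nabla\chi|\lesssim1/T$, equal to $1$ on the box in \eqref{est:strong}. By Lemma \ref{lem:BV} and the Lipschitz continuity of $a\circ V$, the functions $\chi$, $\chi\bar\xi$ and $\chi\,a(\bar u)$ have total variation $O(T)$ in the variables $(t,x)$.

Multiplying \eqref{wbar} by $\chi$ and integrating by parts, we get
\[
\iint\chi(E+\rho)\ud x\ud t\lesssim T\|w\|_{L^\infty(\Omega)} .
\]
Next we test \eqref{ent} with $\chi$, and \eqref{Rel} with a mollification of $\chi\,a(\bar u)$. Since $\eta$, $q$, $U$, $F$ and $R$ are bounded, this yields
\[
\iint\chi D\ud x\ud t\lesssim T,\qquad \Big|\iint\chi\,a(\bar u)\cdot R(U)\ud x\ud t\Big|\lesssim T .
\]
By \eqref{corr}, $\frac12E\leqslant(E+\rho)-a(\bar u)\cdot R+\Gamma D$. Combining these bounds with Step 1, we find
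\[
\iint\chi(E+D)\ud x\ud t\lesssim T\big(1+\|w\|_{L^\infty(\Omega)}\big)\lesssim T\big(\delta_0+\log(1+T)\big).
\]
Since $|U-M(\bar u)|^2\lesssim E+D$ by (P2), this proves \eqref{est:strong}.
\end{proof}

\section{Optimality of the rates}\label{sec:opt}

We prove Theorem \ref{thm:opt} with a two-velocity model of the type solved by Ruijgrok and Wu \cite{RW}. A centred rarefaction wave produces the logarithm. When the wave runs into a shock, the shock is displaced by the same amount.

\begin{proof}[Proof of Theorem \ref{thm:opt}]
We proceed in three steps.

\medskip\noindent{\bf Step 1: The system.}
Consider
\[
\partial_tu+\partial_xz=0,\qquad \partial_tz+\partial_xu=\frac1\eps\Big(\frac{u^2-z^2}2-z\Big).
\]
With $\Lambda=1/(2\eps)$ and $n_\pm=1+z\pm u$, this reads
\begin{equation}\label{RWu}
(\partial_t\pm\partial_x)n_\pm=\Lambda(1-n_+n_-).
\end{equation}
Let $\K=\{1/3\leqslant n_\pm\leqslant3\}$, so that $I=[-4/3,4/3]$, and let
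\[
\eta=\sum_\pm n_\pm(\log n_\pm-1),\qquad q=\sum_\pm\pm n_\pm(\log n_\pm-1).
\]
The equilibrium is $z=f(u)=\sqrt{1+u^2}-1$. The Hessian of $\eta$ is positive definite, and
\[
\partial_z\eta=\log(n_+n_-),\qquad D=\tfrac12(n_+n_--1)\log(n_+n_-),\qquad n_+n_--1=(z-f(u))(2+z+f(u)).
\]
Together with $\partial_zr=-(1+z)\neq0$, these identities give (H1)--(H3).

If $n_\mp\in[1/3,3]$, the linear equation \eqref{RWu} for $n_\pm$ preserves the interval $[1/3,3]$. Hence, for data in $\K$, Picard iteration along characteristics gives a global solution with values in $\K$. It satisfies \eqref{ent} with equality. We take
\[
\Phi^\eps(0,x)=\bar\Phi(0,x)=\min(|x|,1),\qquad z_0=f(\bar u_0)\in\{0,\sqrt2-1\}.
\]

From now on $8\leqslant t\leqslant16$ and $0\leqslant x\leqslant X(t)$, where $X(t)=\sqrt{2t-1}<6$. Note that $X(t)+1\leqslant2t/3$. For $|\zeta|\leqslant1/\sqrt2$ we have $L(\zeta)=1-\sqrt{1-\zeta^2}$ and $|L'(\zeta)|\leqslant1$. Since $S_t$ commutes with minima and $\min L=0$, formula \eqref{HL} gives
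\[
\bar\Phi(t,x)=t-\sqrt{t^2-x^2},\qquad \bar\Phi(t,X(t))=1 .
\]

\medskip\noindent{\bf Step 2: Linearization.}
The function $\vartheta=\e^{\Lambda(t-\Phi^\eps)}$ satisfies $(\partial_t\mp\partial_x)\vartheta=\Lambda n_\pm\vartheta$. By \eqref{RWu}, it therefore solves
\[
\partial_t^2\vartheta-\partial_x^2\vartheta=\Lambda^2\vartheta,\qquad \partial_t\vartheta|_{t=0}=\Lambda(1+z_0)\,\vartheta|_{t=0}.
\]
The difference $\vartheta_1=\vartheta-\e^{\Lambda(t-1)}$ solves the same equation. Its Cauchy data $(p_0,p_1)$ vanish for $|y|>1$, and satisfy
\[
0\leqslant p_0(y)\leqslant\e^{-\Lambda|y|},\qquad 0\leqslant p_1(y)\leqslant\sqrt2\,\Lambda\e^{-\Lambda|y|}.
\]
In the region under consideration, $[-1,1]\subset(x-t,x+t)$. Riemann's formula then reads
\[
\vartheta_1(t,x)=\frac12\int_{-1}^1\Big(I_0(\Lambda s)\,p_1(y)+\frac{\Lambda t}sI_1(\Lambda s)\,p_0(y)\Big)\ud y,\qquad s=\sqrt{t^2-(x-y)^2},
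\]
where the modified Bessel functions satisfy $0\leqslant I_j(\zeta)\lesssim\zeta^{-1/2}\e^\zeta$ for $\zeta>0$ and $j=0,1$. Since $|x-y|\leqslant2t/3$, we have $s\approx1$ and $|\partial_ys|\leqslant2/\sqrt5<0.9$. Thus
\[
0\leqslant\vartheta_1(t,x)\lesssim\Lambda^{1/2}\,\e^{\Lambda\sqrt{t^2-x^2}}\int_\R\e^{-0.1\Lambda|y|}\ud y\lesssim\sqrt\eps\;\e^{\Lambda\sqrt{t^2-x^2}} .
\]
In other words,
\begin{equation}\label{two}
\e^{-\Lambda}\leqslant\e^{-\Lambda\Phi^\eps(t,x)}\leqslant\e^{-\Lambda}+C\sqrt\eps\,\e^{-\Lambda\bar\Phi(t,x)} .
\end{equation}

\medskip\noindent{\bf Step 3: The lower bounds.}
Let $\delta=\eps|\log\eps|$, with $\eps$ small. At $x=0$ we have $\bar\Phi=0$, and \eqref{two} gives $\Phi^\eps(t,0)\geqslant\delta-C\eps$. This is the first assertion.

For the second, let $X_1(t)<X(t)$ be the point where $\bar\Phi=1-\delta$. Since $\partial_x\bar\Phi\geqslant3/16$ on $[3,X(t)]$, we have $X-X_1\leqslant6\delta$. As $\sqrt\eps\,\e^{\Lambda\delta}=1$, the bounds \eqref{two} give $\Phi^\eps(t,X_1)\geqslant1-C\eps$ and $\Phi^\eps(t,X)\leqslant1$. Therefore
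\[
\int_{X_1}^X(\bar u-u^\eps)\ud x=\delta-\big(\Phi^\eps(t,X)-\Phi^\eps(t,X_1)\big)\geqslant\delta-C\eps\geqslant\tfrac12\delta .
\]
By H\"older's inequality, $\int_{X_1}^X|u^\eps-\bar u|^p\ud x\geqslant2^{-p}6^{1-p}\delta$, and the proof is complete.
\end{proof}

\appendix

\section{Convex scalar conservation laws}\label{app}

Let $f\in C^1(I)$ be strictly convex, and let $\bar u$ be the Kru\v{z}kov solution of \eqref{Scl} with a datum taking values in $I$. We use three classical facts; see \cite{Kr,Lax,Ho} and \cite[Chapters 6 and 11]{Da}.
\begin{itemize}
\item \emph{The local maximum principle.} Let $c=\max_I|f'|$. For $s>0$ and almost every $x$, the value $\bar u(t+s,x)$ lies between the essential infimum and supremum of $\bar u(t,\cdot)$ on $[x-cs,x+cs]$.
\item \emph{The Hopf--Lax formula.} We have $\bar\Phi(t,\cdot)=S_t\bar\Phi(0,\cdot)$, and the infimum in \eqref{HL} is attained at a point with $(x-y)/t\in J$.
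\item \emph{Ole\u{\i}nik's inequality.} The function $x\mapsto f'(\bar u(t,x))-x/t$ is nonincreasing for each $t>0$.
\end{itemize}
The Hopf--Lax formula is usually written with the Legendre transform of a strictly convex superlinear extension of $f$. That transform agrees with $L$ on $J$. The slope of either function is at least $\max I$ to the right of $J$, and at most $\min I$ to its left. As the slope of $\bar\Phi(0,\cdot)$ lies in $I$, both infima can be restricted to $(x-y)/t\in J$, and so they coincide.

\begin{lem}\label{lem:BV}
The total variation of $\bar\xi=f'(\bar u)$ on $(T/2,3T)\times(x_0-2T,x_0+2T)$ is at most $CT$, where $C$ depends only on $c$.
\end{lem}

\begin{proof}
Let $t\geqslant T/2$. Since $|\bar\xi|\leqslant c$, Ole\u{\i}nik's inequality bounds the variation of $\bar\xi(t,\cdot)$ on $(x_0-3T,x_0+3T)$ by a constant $C$. Integration in time gives the bound on $\partial_x\bar\xi$.

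By the local maximum principle, $|\bar\xi(t+s,x)-\bar\xi(t,x)|$ is at most the variation of $\bar\xi(t,\cdot)$ on $[x-cs,x+cs]$, for almost every $x$. If $cs<T$, Fubini's theorem gives
\[
\int_{x_0-2T}^{x_0+2T}|\bar\xi(t+s,x)-\bar\xi(t,x)|\ud x\leqslant2cs\,C .
\]
This gives the bound on $\partial_t\bar\xi$.
\end{proof}

\end{document}
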